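\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[plain]{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\DeclareMathOperator{\sinv}{sinv}
\DeclareMathOperator{\ex}{ex}
\newcommand{\inv}[2]{\sinv_{#1}^{\leq #2}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\title{Arc-connectivity through small inversions:\\ all obstructions, and approximability up to a factor of two}
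\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inverting a vertex set of a digraph reverses the arcs that it spans. H\"orsch and Picasarri-Arrieta studied how to make a digraph $k$-arc-strong with inversions of size exactly $p$, or at most $p$. We strengthen their main theorems in both settings.

For fixed-size inversions, they characterised the feasible digraphs of order $n\geq p+2$ under an additional lower bound on $n$ in terms of $k$. We remove this assumption. One new kind of obstruction appears for odd $p$, and none for even $p$. Feasibility can therefore be decided in polynomial time, with $k$ and $p$ in the input, outside the NP-hard case $n=p+1$.

For bounded-size inversions, we lower the approximation ratio for the minimum number of inversions from $4k-2+\epsilon$ to $2k+\epsilon$. We also prove that the ratio $k-\epsilon$ is NP-hard to achieve for every $k\geq 2$ and every sufficiently large fixed $p$. This answers in the negative their question whether some ratio independent of $k$ and $p$ is possible. Finally, we prove their conjecture that the problem is APX-hard with a gap independent of $p\geq 3$ and $k\geq 1$.

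\medskip
\noindent{\bf Keywords:} Inversions, Arc-connectivity, Orientations, Approximation algorithms, Hardness of approximation.
\end{abstract}

\section{Introduction}

Our digraphs may have digons, but they have no loops and no parallel arcs. Those without digons are \emph{oriented graphs}. A digraph is \emph{$k$-arc-strong} if at least $k$ arcs leave every non-empty proper subset of its vertices. It is \emph{$2k$-edge-connected} if its underlying multigraph is. Further notation is collected in Section~\ref{sec:prelim}.

To \emph{invert} a vertex set $X$ is to reverse every arc with both ends in $X$. With sets of size two, making a digraph $k$-arc-strong is a classical orientation problem. It is possible exactly for $2k$-edge-connected digraphs, and an optimal solution can be found in polynomial time. Larger sets bring two difficulties. When their size is prescribed, parity invariants may prevent any solution. When it is only bounded, one operation may reverse many useful arcs, and finding the best operations is hard. This article determines when the first difficulty occurs and measures the second up to a factor of two.

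\subsection{Previous work}

Inversions go back to Belkhechine et al.~\cite{BBBP}, whose aim was acyclicity. For the same aim, inversions of prescribed size were investigated by Bang-Jensen et al.~\cite{BJ+}. Connectivity became the objective in the work of Duron et al.~\cite{DHHR}, who showed that, for sets of unrestricted size, the minimum number of inversions has no constant-factor approximation unless $P=NP$.

Our starting point is the paper of H\"orsch and Picasarri-Arrieta~\cite{HP}, which combines connectivity with size restrictions. To our knowledge, its results are the best available for the problems treated here. Following~\cite{HP}, a digraph is \emph{$(k,p)$-invertible} if inversions of size exactly $p$ can make it $k$-arc-strong, and $\inv{k}{p}(D)$ is the least number of inversions of size at most $p$ that make $D$ $k$-arc-strong.

Let $D=(V,A)$ be a digraph with underlying multigraph $G$. We call a non-empty set $X\subsetneq V$ a \emph{join} if every vertex of $X$ is linked to every vertex of $V\setminus X$ by exactly one arc. The digraph $D$ is a \emph{$k$-obstruction} if it has a join $X$ that satisfies $d^+_D(X)-d^-_D(X)\equiv 2\pmod 4$ and can be partitioned into sets $X_i$ with $d_G(X_i)=2k$.

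\begin{theorem}[\cite{HP}]\label{thm:HPfeas}
Let $k\geq1$ and $p\geq 2$, and let $D$ be a $2k$-edge-connected digraph of order $n\geq p+2$.
\begin{enumerate}[(a),itemsep=0pt]
\item If $p$ is even and $n\geq 2k+2$, then $D$ is $(k,p)$-invertible.
\item If $p$ is odd and $n\geq 4k+2$, then $D$ is $(k,p)$-invertible exactly when it is not a $k$-obstruction.
\end{enumerate}
\end{theorem}

This yields a kernel with $O(k+p)$ vertices for the feasibility problem. The hypothesis $n\geq p+2$ cannot be avoided, since the case $n=p+1$ is NP-hard~\cite[Theorem~1.7]{HP}. Question~8.1 of~\cite{HP} asks whether the bounds in terms of $k$ are needed. For the minimisation problem, the following is known.

\begin{theorem}[\cite{HP}]\label{thm:HPapx}
Fix $k\geq 1$ and $p\geq 3$.
\begin{enumerate}[(a),itemsep=0pt]
\item For every $\epsilon>0$, $\inv{k}{p}$ has a polynomial-time $(4k-2+\epsilon)$-approximation.
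\item For some $\epsilon_p>0$ depending only on $p$, $\inv{k}{p}$ has no polynomial-time $(1+\epsilon_p)$-approximation on oriented graphs, unless $P=NP$.
\end{enumerate}
\end{theorem}

Question~8.2 of~\cite{HP} asks whether an absolute constant can replace $4k-2$, and Conjecture~8.3 states that an absolute constant can replace $\epsilon_p$.

\subsection{Our contributions}

We improve Theorems~\ref{thm:HPfeas} and~\ref{thm:HPapx}, and in doing so settle these three problems.

\paragraph{Feasibility}
For even $p$, the bound in terms of $k$ can simply be dropped.

\begin{theorem}\label{thm:even}
Let $k\geq 1$ and let $p\geq 2$ be even. A digraph of order at least $p+2$ is $(k,p)$-invertible if and only if it is $2k$-edge-connected.
\end{theorem}

For odd $p$, a second obstruction appears. Let $D=(V,A)$ have order $n$. Let $S$ be the graph on $V$ whose edges are the pairs linked by exactly one arc. The \emph{classes} of $D$ are the vertex sets of the components of the complement of $S$. Thus the joins are the unions of classes other than $\emptyset$ and $V$. A class $C$ is \emph{in-odd} if $\sum_{v\in C}(d_D^-(v)-k)$ is odd, and \emph{out-odd} if $\sum_{v\in C}(d_D^+(v)-k)$ is odd. We call $D$ \emph{$k$-deficient} if it has more than $|A|-kn$ in-odd classes, or more than $|A|-kn$ out-odd classes.

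\begin{theorem}\label{thm:odd}
Let $k\geq 1$ and let $p\geq 3$ be odd. A digraph of order at least $p+2$ is $(k,p)$-invertible if and only if it is $2k$-edge-connected, is not a $k$-obstruction, and is not $k$-deficient.
\end{theorem}

The proofs do not use Theorem~\ref{thm:HPfeas}. The next corollary shows that part~(b) of that theorem does need a bound in terms of $k$. It gives the optimal such bound for infinitely many $k$.

\begin{corollary}\label{cor:threshold}
In Theorem~\ref{thm:HPfeas}(b), the hypothesis $n\geq 4k+2$ can be replaced by $n>\max\{2k+2,\frac{8k-4}{3}\}$. For $p=3$, the conclusion fails for some oriented graph of order $2k+2$ whenever $k\geq 2$, and for one of order $\frac{8k-4}{3}$ whenever $k\geq 8$ and $k\equiv 2\pmod 3$.
\end{corollary}

We also obtain a polynomial-time algorithm in place of the kernel.

\begin{corollary}\label{cor:poly}
Given integers $k\geq 1$ and $p\geq 2$ and a digraph $D$ of order different from $p+1$, one can decide in polynomial time whether $D$ is $(k,p)$-invertible.
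\end{corollary}

These four results are proved in Section~\ref{sec:feas}.

\paragraph{Approximation}
In Section~\ref{sec:hard}, we show that the approximation ratio must grow linearly with $k$.

\begin{theorem}\label{thm:hard}
For every $k\geq 2$ and $\epsilon>0$ there is $p_0$ such that, for every fixed $p\geq p_0$, it is NP-hard to approximate $\inv{k}{p}$ on oriented graphs within a factor of $k-\epsilon$.
\end{theorem}

A separate and much simpler reduction confirms the conjecture.

\begin{theorem}\label{thm:uniform}
There is $\epsilon>0$ such that, for all $k\geq 1$ and $p\geq 3$, $\inv{k}{p}$ has no polynomial-time $(1+\epsilon)$-approximation on oriented graphs, unless $P=NP$.
\end{theorem}

In Section~\ref{sec:apx}, we match Theorem~\ref{thm:hard} up to a factor of two.

\begin{theorem}\label{thm:apx}
For all fixed $k\geq 1$, $p\geq 2$ and $\epsilon>0$, $\inv{k}{p}$ has a polynomial-time $(2k+\epsilon)$-approximation on digraphs.
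\end{theorem}

This improves Theorem~\ref{thm:HPapx}(a) for every $k\geq 2$, and the two ratios agree for $k=1$. The new ingredient is that an inclusionwise minimal set of arcs whose reversal makes a digraph $k$-arc-strong has at most $k(|Z|-1)$ arcs inside any non-empty vertex set $Z$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[t]=\{1,\dots,t\}$ and $a^+=\max\{a,0\}$, and $x(Q)=\sum_{v\in Q}x(v)$ for a function $x$. Let $D=(V,A)$ be a digraph. In its underlying multigraph $G$, a digon gives two parallel edges. Arcs outside digons, and the corresponding edges, are \emph{simple}. A \emph{reorientation} of $D$ is obtained by reversing some simple arcs. Inversions preserve digons, so they always produce reorientations.

For $Q\subseteq V$, let $\overline Q=V\setminus Q$. The arcs leaving $Q$, the arcs entering $Q$, and the edges between $Q$ and $\overline Q$ form the sets $\delta_D^+(Q)$, $\delta_D^-(Q)$ and $\delta_G(Q)$, of sizes $d_D^+(Q)$, $d_D^-(Q)$ and $d_G(Q)$. The \emph{excess} of $Q$ is
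\[
\ex_D(Q)=d_D^+(Q)-d_D^-(Q)=\sum_{v\in Q}\ex_D(v).
\]
If $D'$ arises from $D$ by reversing the edges of $F$, then
\begin{equation}\label{eq:mod4}
\ex_{D'}(Q)-\ex_D(Q)\equiv 2\,|F\cap\delta_G(Q)|\pmod 4 .
\end{equation}
A set \emph{spans} an arc if it contains both its ends. Two sets $Q,X\subseteq V$ \emph{cross} if each of $Q,\overline Q$ meets each of $X,\overline X$.

\subsection{Preliminary results}

We start with a special case of the integrality theorem for submodular flows. For $B\subseteq A(D)$, let $P_k(D,B)$ be the polytope of all $z\in[0,1]^B$ such that
\[
z(B\cap\delta^+_D(Q))-z(B\cap\delta^-_D(Q))\leq d_D^+(Q)-k\qquad\text{for all }\emptyset\neq Q\subsetneq V(D).
\]
Its integer points encode the subsets of $B$ whose reversal makes $D$ $k$-arc-strong.

\begin{theorem}[Edmonds and Giles~\cite{EG}]\label{thm:EG}
Every vertex of $P_k(D,B)$ is integral.
\end{theorem}

The next proposition is a known form of the orientation theorem of Nash-Williams~\cite{NW}; see also~\cite{Jackson}.

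\begin{proposition}\label{prop:NW}
Every $2k$-edge-connected digraph $D$ has a $k$-arc-strong reorientation. It can be chosen so that a prescribed triangle of simple edges becomes a directed cycle.
\end{proposition}
\begin{proof}
We may assume that the triangle, if one is prescribed, is already directed. Let $B$ consist of the other simple arcs. The arcs outside $B$ contribute nothing to any excess. Hence, for $z\equiv\frac12$, the left-hand side of the constraint for $Q$ is $\frac12\ex_D(Q)=d_D^+(Q)-\frac12d_G(Q)\leq d^+_D(Q)-k$. So $P_k(D,B)$ is non-empty and contains an integer point.
\end{proof}

We use four more known results.

\begin{theorem}[Frank~\cite{Frank}; see {\cite[Section~2.2]{HP}}]\label{thm:frank}
Given $k$ and a $2k$-edge-connected digraph $D$, a minimum set of simple arcs whose reversal makes $D$ $k$-arc-strong can be found in polynomial time.
\end{theorem}

\begin{theorem}[Hakimi~\cite{Hakimi}]\label{thm:hakimi}
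Let $S$ be a graph on $V$ and let $x\colon V\to\mathbb Z$. Suppose that $x(V)=0$, that $x(v)\equiv d_S(v)\pmod 2$ for all $v$, and that $|x(Q)|\leq d_S(Q)$ for all $Q\subseteq V$. Then $S$ has an orientation in which every vertex $v$ has excess $x(v)$.
\end{theorem}

\begin{theorem}[Bang-Jensen et al.~{\cite[Section~3]{BJ+}}]\label{thm:span}
Let $2\leq p\leq n-2$. A set $F\subseteq E(K_n)$ is a sum over $\mathbb F_2$ of edge sets of $p$-cliques if and only if the following two conditions hold: if $p$ is odd, then all degrees in $F$ are even; and if $p\equiv0,1\pmod4$, then $|F|$ is even.
\end{theorem}

Theorem~\ref{thm:span} also follows from Wilson's rank formula~\cite{Wilson}, as shown by Ai~\cite{Ai}.

\begin{theorem}[Dalmazzo~\cite{Dalmazzo}; see {\cite[Section~2.2]{HP}}]\label{thm:dalmazzo}
In a minimally $k$-arc-strong digraph, every non-empty vertex set $U$ spans at most $2k(|U|-1)$ arcs.
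\end{theorem}

In a sparse digraph, one inversion can do the work of $\lfloor p/2\rfloor$ arc reversals. This was shown in~\cite{HP} with a Ramsey number as the error term. Greedy colouring gives a polynomial error term.

\begin{lemma}\label{lem:pack}
Let $p\geq2$, let $H$ be a digraph in which every vertex set $U$ spans at most $2k|U|$ arcs, and let $F$ be a set of simple arcs of $H$. In polynomial time one can find at most $|F|/\lfloor p/2\rfloor+23k^2p^2$ sets of size at most $p$ such that each arc of $F$ is spanned by exactly one of them, and no other arc of $H$ is spanned by any.
\end{lemma}
\begin{proof}
Let $q=\lfloor p/2\rfloor$. As long as $|F|\geq 23k^2p^2\geq 2(4k+1)(8k+1)q^2$, we find at most $2q$ vertices that span exactly $q$ arcs of $H$, all in $F$, and we remove these arcs from $F$. Each arc that remains at the end gets its own pair.

Suppose that some vertex $v$ is incident with at least $(4k+1)q$ arcs of $F$. The underlying graph of $H$ is $4k$-degenerate, so greedy colouring finds $q$ pairwise non-adjacent vertices among the other ends of these arcs. We take them together with $v$.

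Otherwise, a maximal matching $M\subseteq F$ has at least $(8k+1)q$ arcs. Declare two of them adjacent if an arc of $H$ links their ends. The ends of any $j$ arcs of $M$ span at most $4kj$ arcs, so this graph on $M$ is $8k$-degenerate. We take the ends of $q$ pairwise non-adjacent arcs of $M$.
\end{proof}

\section{Characterising invertibility for all orders $n\geq p+2$}\label{sec:feas}

Only $2k$-edge-connected digraphs have $k$-arc-strong reorientations. In this section, therefore, $D=(V,A)$ is a $2k$-edge-connected digraph of order $n\geq p+2$. Its underlying multigraph is $G$, its graph of simple edges is $S$, and it has $m$ classes.

In Section~\ref{sec:reduce}, we reduce invertibility to an orientation problem with one congruence per class. We solve that problem for $m\leq3$ in Section~\ref{sec:few} and for $m\geq4$ in Section~\ref{sec:many}. Section~\ref{sec:derive} draws the conclusions.

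The \emph{slack} of a vertex $v$ is $s(v)=d_G(v)-2k\geq0$. Note that $s(V)=2(|A|-kn)$. A set $Q$ of size $q$ spans at most $q(q-1)$ edges, so $d_G(Q)\geq 2k+s(Q)+2(q-1)(k-q)$. In particular,
\begin{equation}\label{eq:small}
d_G(Q)\geq 2k+s(Q)\qquad\text{whenever }1\leq|Q|\leq k.
\end{equation}
We also record that, for every $C\subseteq V$,
\begin{equation}\label{eq:exs}
\ex_D(C)=s(C)-2\sum_{v\in C}(d_D^-(v)-k)=-s(C)+2\sum_{v\in C}(d_D^+(v)-k).
\end{equation}

\subsection{Reducing to an orientation problem}\label{sec:reduce}

Call $D$ \emph{exceptional} if either $p\equiv0\pmod4$ and $S$ is complete, or $p\equiv1\pmod4$ and $V$ is the union of two cliques of $S$. A $k$-arc-strong reorientation $D'$ of $D$ is \emph{suitable} if it has the following properties.
\begin{enumerate}[label=(S\arabic*),itemsep=0pt]
\item\label{S1} If $p$ is odd, then $\ex_{D'}(C)\equiv\ex_D(C)\pmod4$ for every class $C$.
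\item\label{S2} If $D$ is exceptional, then $D'$ has an odd directed cycle consisting of simple arcs.
\end{enumerate}

\begin{lemma}\label{lem:suitable}
If $D$ has a suitable reorientation, then $D$ is $(k,p)$-invertible.
\end{lemma}
\begin{proof}
Identify $V$ with $V(K_n)$, and let $\mathcal W$ be the space spanned by the $p$-cliques over $\mathbb F_2$. The subsets of $E(S)$ that inversions of size $p$ can reverse are the restrictions to $E(S)$ of the members of $\mathcal W$. By linear duality, they are the subsets orthogonal to
\[
\mathcal J=\{J\in\mathcal W^\perp: J\subseteq E(S)\}.
\]
By Theorem~\ref{thm:span}, $\mathcal W^\perp$ is generated by the cuts of $K_n$ if $p$ is odd, together with $E(K_n)$ if $p\equiv0,1\pmod4$. So every member of $\mathcal J$ is a possibly empty cut or the complement of one.

Let $D'$ be suitable and obtained by reversing $F\subseteq E(S)$. A non-empty cut belongs to $\mathcal J$ only if $p$ is odd and its sides are joins. By~\eqref{eq:mod4} and~\ref{S1}, $F$ is orthogonal to every such cut. We are done unless $\mathcal J$ also contains the complement $J_0$ of a cut.

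In that case $D$ is exceptional, and $\mathcal J$ is generated by $J_0$ and the cuts in $\mathcal J$. Let $O$ be the edge set of the cycle from~\ref{S2}. It meets every cut evenly and $J_0$ oddly, so $F$ or $F\triangle O$ is orthogonal to $\mathcal J$. Reversing either set makes $D$ $k$-arc-strong, because reversing a directed cycle does not change the out-degree of any vertex set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
If $D$ is exceptional, then $S$ contains a triangle. Hence Proposition~\ref{prop:NW} always gives a suitable reorientation.
\end{proof}

From now on $p$ is odd. Thus $n\geq5$, and $n\geq 7$ if $D$ is exceptional.

\subsection{Digraphs with at most three classes}\label{sec:few}

A join $X$ is \emph{rigid} if every edge of $\delta_G(X)$ lies in a cut of size $2k$. Suppose that $Q$ crosses a join $X$, and let $a,b,c,d$ be the sizes of $Q\cap X$, $Q\cap\overline X$, $\overline Q\cap X$ and $\overline Q\cap\overline X$. Then
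\begin{equation}\label{eq:cross}
|\delta_G(Q)\cap\delta_G(X)|=ad+bc=n-2+(a-1)(d-1)+(b-1)(c-1)\geq n-2 .
\end{equation}

\begin{lemma}\label{lem:rigid}
If $X$ is a rigid join, then $X$ or $\overline X$ can be partitioned into sets $X_i$ with $d_G(X_i)=2k$. Consequently, $X$ has excess $0$ in every $k$-arc-strong reorientation of $D$, and $\ex_D(X)$ is even.
\end{lemma}
\begin{proof}
Call a set $Q$ \emph{tight} if $d_G(Q)=2k$. By submodularity, the union of two intersecting tight subsets of $X$ is tight. Hence $X$ can be partitioned into tight sets as soon as its tight subsets cover it, as observed in~\cite{HP}. The same holds for $\overline X$. Suppose then that $x\in X$ lies in no tight subset of $X$, and that $y\in\overline X$ lies in no tight subset of $\overline X$. In particular, $s(x),s(y)\geq1$.

Since $X$ is rigid, some tight set $Q$ contains $x$ and avoids $y$. By the choice of $x$ and $y$, it crosses $X$. By~\eqref{eq:small}, both $Q$ and $\overline Q$ have at least $k+1$ vertices. Now~\eqref{eq:cross} gives $2k=d_G(Q)\geq n-2\geq2k$, so equality holds throughout. Thus $a+b=c+d=k+1$, we have $\delta_G(Q)\subseteq\delta_G(X)$, and $a=1$ or $d=1$. By the symmetry between $x$ and $y$, assume that $a=1$. Then $x$ has no neighbour in $X$, so $d_G(x)=b+d\leq2k$. This contradicts $s(x)\geq1$.

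The last sentence of the lemma follows because tight sets have excess $0$ in a $k$-arc-strong reorientation, and the parity of an excess does not depend on the orientation.
\end{proof}

\begin{lemma}\label{lem:few}
If $m\leq3$ and the excess of every rigid class is divisible by $4$, then $D$ has a suitable reorientation.
\end{lemma}
\begin{proof}
A set $M$ of at most two edges, each linking distinct classes, is \emph{removable} if $G-M$ is $2k$-edge-connected. If $D$ is exceptional, then $S$ contains $K_5$ or disjoint copies of $K_4$ and $K_3$, so $S-M$ contains a triangle. By Proposition~\ref{prop:NW}, for every removable $M$ we can therefore reorient $D-M$ so that it is $k$-arc-strong and~\ref{S2} holds. The edges of $M$ may then be oriented freely, and we use them to obtain~\ref{S1}.

Call a class \emph{wrong} if it violates~\ref{S1}. By~\eqref{eq:mod4}, the number of wrong classes is even, and reversing an edge between two classes changes the status of exactly these two.

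If no single edge is removable, take $M=\emptyset$. Either $m=1$, or all classes are rigid and Lemma~\ref{lem:rigid} applies. In both cases no class is wrong. If $m=2$ and some edge is removable, one of its two orientations works. So let $m=3$ and assume that some edge is removable.

\begin{claim}\label{cl:third}
Let $e$ be a removable edge, and let $C$ be the class that contains no end of $e$. If $\ex_D(C)\not\equiv2\pmod4$, then $D$ has a suitable reorientation.
\end{claim}
\begin{proofclaim}
The set $C$ is a join of $D-e$. If it is not rigid there, then $M=\{e,f\}$ is removable for some $f\in\delta_G(C)$, and we orient $f$ so that $C$ is not wrong. If it is rigid, take $M=\{e\}$. Lemma~\ref{lem:rigid}, applied to $D-e$, shows that $\ex_D(C)\equiv0\pmod4$ and that $C$ is not wrong. In both cases, one orientation of $e$ leaves no class wrong.
\end{proofclaim}

Suppose that the claim applies to no removable edge. Let the classes be $C_1,C_2,C_3$, and let $u_1u_2$ be removable with $u_i\in C_i$. Then $\ex_D(C_3)\equiv2\pmod4$, so $C_3$ is not rigid. After possibly exchanging the indices $1$ and $2$, there is a removable edge $u_1'u_3$ with $u_1'\in C_1$ and $u_3\in C_3$. Hence $\ex_D(C_2)\equiv2$ and $\ex_D(C_1)\equiv0\pmod4$. It follows that $u_2u_3$ is not removable.

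Take $Q$ with $d_G(Q)=2k$, $u_2\in Q$ and $u_3\notin Q$. No removable edge lies in $\delta_G(Q)$, so $u_1\in Q$ and $u_1'\notin Q$. Thus $Q$ crosses $C_1$. As $s(u_2),s(u_3)\geq1$, inequality~\eqref{eq:small} gives $n\geq2k+2$. Counting the edges in~\eqref{eq:cross} and the edge $u_2u_3$, we get $d_G(Q)\geq n-1>2k$, a contradiction.
\end{proof}

\subsection{Digraphs with at least four classes}\label{sec:many}

With many classes, the large cuts have so many edges that only the degrees matter. For $Q\subseteq V$, put $\theta(Q)=1$ if $|Q|=n/2$, and $\theta(Q)=0$ otherwise.

\begin{proposition}\label{prop:multi}
Let $H$ be a complete multipartite graph with $m\geq4$ parts and $n\geq5$ vertices. Every vertex set $Q$ of size $q$ with $2\leq q\leq n/2$ satisfies $d_H(Q)\geq3q+m-5-\theta(Q)$.
\end{proposition}
\begin{proof}
Let $\bar q=n-q$. We have $d_H(Q)=q\bar q-\sum_C|C\cap Q|\,|C\setminus Q|$, where $C$ ranges over the parts. Suppose that two parts $C,C'$ have at least two vertices each. We replace them by $\{v\}$ and $(C\cup C')\setminus\{v\}$. If one of the two parts lies on one side of the cut, we choose $v$ in that part. Otherwise we choose any $v\in C\setminus Q$. In neither case does the sum decrease. We may thus assume that $m-1$ parts are singletons, with $a$ of them in $Q$ and $b$ in $\overline Q$. Then
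\[
d_H(Q)=q\bar q-(q-a)(\bar q-b).
\]

If the last product is zero, then $d_H(Q)=3q+n-4+(q-1)(\bar q-4)$. The final term is negative only for $(q,\bar q)\in\{(2,3),(3,3)\}$, where it equals $-1-\theta(Q)$. The bound follows from $n\geq m$.

Otherwise, lower $a$ and $b$ in $m-4$ unit steps to non-negative integers $a',b'$ with $a'+b'=3$. Each step increases the product by at least one. Hence
\[
d_H(Q)\geq m-4+q\bar q-(q-a')(\bar q-b')=m-4+3q+a'(\bar q-q-b').
\]
The final term is at least $-2$ if $\bar q=q$, and at least $-1$ otherwise.
\end{proof}

\begin{lemma}\label{lem:many}
If $m\geq4$, the excess of every rigid class is divisible by $4$, and $D$ is not $k$-deficient, then $D$ has a suitable reorientation.
\end{lemma}
\begin{proof}
We first choose the new excess of each class. For a class $C$, let $I_C$ be the set of integers $y$ with $|y|\leq s(C)$ and $y\equiv\ex_D(C)\pmod4$. This set is non-empty. Indeed, if $s(C)=0$ then $C$ is rigid, if $s(C)=1$ then $\ex_D(C)$ is odd, and if $s(C)\geq2$ then all residues occur.

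By~\eqref{eq:exs}, $\max I_C$ equals $s(C)-2$ if $C$ is in-odd, and $s(C)$ otherwise. Since $s(V)=2(|A|-kn)$ and $D$ is not $k$-deficient, $\sum_C\max I_C\geq0$. Symmetrically, $\sum_C\min I_C\leq0$. Both sums are congruent to $\ex_D(V)=0$ modulo $4$. So there are $y_C\in I_C$ with $\sum_Cy_C=0$, and we choose them to minimise $\sum_C|y_C|$.

Suppose that some $y_C$ is at least $3$. Then no $y_{C'}$ is at most $-2$, since $y_C-4$ and $y_{C'}+4$ would be a better choice. Hence all negative values equal $-1$, and the positive values sum to at most $m-1$. A symmetric argument applies if some $y_C$ is at most $-3$. Therefore one of the following holds:
\[
\text{(A)}\quad |y_C|\leq2\text{ for every class }C;\qquad\qquad
\text{(B)}\quad \sum_C(|y_C|-1)^+\leq m-2 .
\]

Next, we distribute $y_C$ over $C$. We choose integers $x(v)\equiv s(v)\pmod2$ with $|x(v)|\leq s(v)$ and $x(C)=y_C$, as follows. Let $o$ be the number of vertices of odd slack in $C$, so that $o\equiv y_C\pmod2$. If $|y_C|\leq o$, we use only the values $0$ and $\pm1$. If $|y_C|>o$, we use only the value $0$ and values with the sign of $y_C$, which is possible as $|y_C|\leq s(C)$. In both cases, for either choice of sign,
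\begin{equation}\label{eq:distr}
\sum_{v\in C}(\pm x(v)-1)^+\leq(\pm y_C-1)^+\qquad\text{and}\qquad\sum_{v\in C}|x(v)|\leq\max\{|C|,|y_C|\}.
\end{equation}

\begin{claim}\label{cl:x}
Every $Q\subseteq V$ satisfies $|x(Q)|\leq|Q|+m-2-\theta(Q)$.
\end{claim}
\begin{proofclaim}
By~\eqref{eq:distr}, $x(Q)\leq|Q|+\sum_C(y_C-1)^+$. In case~(B), the sum is at most $m-2$. In case~(A), it counts the classes with $y_C=2$, and there are at most $m/2\leq m-2$ of them. The same argument bounds $-x(Q)$.

Now let $|Q|=n/2$. Since $x(V)=0$, we have
\[
2|x(Q)|\leq\sum_{v\in V}|x(v)|\leq n+\sum_C(|y_C|-|C|)^+ .
\]
In case~(B), the last sum is at most $m-2$. In case~(A), it is at most the number of singleton classes, which is at most $3$ when $m=4$ because $n\geq5$. So it is always at most $2m-5$. By integrality, $|x(Q)|\leq|Q|+m-3$.
\end{proofclaim}

The graph $S$ contains the complete multipartite graph whose parts are the classes, and $d_S(Q)\equiv x(Q)\pmod2$ for all $Q$. We deduce that
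\begin{equation}\label{eq:room}
d_S(Q)-|x(Q)|\geq2(|Q|-1)\qquad\text{whenever }1\leq|Q|\leq n/2 .
\end{equation}
For $|Q|=1$, this follows from Claim~\ref{cl:x} and $d_S(Q)\geq m-1$. For $|Q|\geq2$, the claim and Proposition~\ref{prop:multi} give the lower bound $2|Q|-3$, and the left-hand side is even.

By Theorem~\ref{thm:hakimi}, $D$ has a reorientation $D'$ with $\ex_{D'}=x$. For $1\leq|Q|\leq n/2$, we have
\[
\min\{d_{D'}^+(Q),d_{D'}^-(Q)\}=\tfrac12\big(d_G(Q)-|x(Q)|\big).
\]
This is at least $k$, by~\eqref{eq:small} if $|Q|\leq k$ and by~\eqref{eq:room} otherwise. So $D'$ is $k$-arc-strong and satisfies~\ref{S1}.

It remains to check~\ref{S2}. Let $D''$ be the spanning subdigraph formed by the simple arcs of $D'$. By~\eqref{eq:room}, an arc of $D''$ enters every set $Q$ with $2\leq|Q|\leq n-2$. Applied to the initial segments of a topological order of the strong components of $D''$, this shows that one component has at least $n-2$ vertices. If $D$ is exceptional, this component has at least five vertices, three of which lie in one clique of $S$. So it is not bipartite, and a non-bipartite strong digraph has an odd directed cycle~\cite{BJG}.
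\end{proof}

\subsection{Deriving Theorem~\ref{thm:odd} and its corollaries}\label{sec:derive}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
We show that the following statements are equivalent:
\begin{enumerate}[(i),itemsep=0pt]
\item $D$ is $(k,p)$-invertible;
\item $D$ is neither $k$-deficient nor a $k$-obstruction;
\item $D$ is not $k$-deficient, and the excess of every rigid class is divisible by $4$.
\end{enumerate}
Lemma~\ref{lem:rigid} shows that (ii) implies (iii). Lemmas~\ref{lem:suitable}, \ref{lem:few} and~\ref{lem:many} show that (iii) implies (i).

An inversion of size $p$ with $a$ vertices in a join $X$ reverses $a(p-a)$ edges of $\delta_G(X)$, which is an even number. By~\eqref{eq:mod4} and~\eqref{eq:exs}, such inversions preserve the property of being a $k$-obstruction, as well as the in-odd and the out-odd classes. To see that (i) implies (ii), we may therefore assume that $D$ is $k$-arc-strong. Every set $Q$ with $d_G(Q)=2k$ then has excess $0$, so $D$ is not a $k$-obstruction. Moreover, the sum $\sum_v(d_D^-(v)-k)=|A|-kn$ has non-negative terms, and each in-odd class contributes at least one to it. The same holds for out-degrees, so $D$ is not $k$-deficient.
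\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
A digraph of order at most $p$ is $(k,p)$-invertible if and only if it is already $k$-arc-strong. For order at least $p+2$, we test $2k$-edge-connectivity and, if $p$ is odd, statement~(iii) above. Rigidity requires one minimum cut computation per edge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $D$ be $k$-deficient but not a $k$-obstruction. By symmetry, assume that it has $t>|A|-kn$ in-odd classes. Since $t\equiv|A|-kn\pmod2$, we get $s(V)\leq2t-4$. By~\eqref{eq:exs}, an in-odd class of slack $0$, partitioned into singletons, would make $D$ a $k$-obstruction. Hence at least four classes have slack $1$. Let $C$ be a smallest one and put $c=|C|\leq n/4$. Then $d_G(C)=c(n-c)$ is odd and at most $2kc+1$. If $c=1$, this gives $n\leq2k+2$. Otherwise it gives $\frac34n\leq n-c\leq2k-1$. This proves the first assertion.

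For the first example, add a vertex of in-degree $0$ to a regular tournament of order $2k+1$, so as to obtain a tournament of order $2k+2$. All its cuts have more than $2k$ edges, so it is not a $k$-obstruction. It has at least $2k+1$ in-odd classes, while $|A|-kn=k+1$.

For the second example, let $c=(2k-1)/3$, which is odd and at least $5$. Start from $K_{c,c,c,c}$ and add, inside each part, a spanning forest made of one three-vertex path and $(c-3)/2$ single edges. The four parts are the classes of every orientation of this graph $G$, and each has slack $1$. A set $Q$ of size $q$ with $2\leq q\leq2c$ satisfies $d_G(Q)\geq q(2k+1-q)>2k$. So $G$ is $2k$-edge-connected, and every cut of size $2k$ isolates a vertex. As every class contains a vertex of degree $2k+1$, no orientation is a $k$-obstruction. By reversing edges incident with the fourth class, we can make the first three classes in-odd. Since $|A|-kn=2$, this orientation is $k$-deficient.
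\end{proof}

\section{Inapproximability}\label{sec:hard}

Most of this section proves Theorem~\ref{thm:hard}. Section~\ref{sec:link} forces the reversed arcs to contain a system of arc-disjoint paths in a given network. Section~\ref{sec:tubes} builds a gadget in which a full load of paths uses each vertex $k$ times, while a light load is almost vertex-disjoint. Section~\ref{sec:LC} connects such gadgets so that it is hard to tell whether all loads can be full or almost all loads must be light. Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform}.

\subsection{From linkages to inversions}\label{sec:link}

A \emph{$k$-network} is an acyclic oriented graph of maximum in-degree at most $k$, together with two disjoint vertex sets of equal size, the \emph{sources} and the \emph{sinks}. Sources have in-degree $0$. A \emph{linkage} is a family of arc-disjoint directed paths from sources to sinks such that exactly one path starts at each source and exactly one ends at each sink.

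\begin{lemma}\label{lem:link}
Given a $k$-network $W$ and an integer $\mu\geq1$, one can construct, in time polynomial in $|V(W)|$, $k$ and $\mu$, an oriented graph $D$ that contains $W$ as an induced subdigraph and has the following properties.
\begin{enumerate}[(a),itemsep=0pt]
\item Reversing the arcs of any linkage of $W$ makes $D$ $k$-arc-strong.
\item If reversing $F\subseteq A(D)$ makes $D$ $k$-arc-strong and fewer than $\mu$ vertices are incident with $F$, then $F$ contains the arcs of a linkage of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $v\in V(W)$, add sets $Y_v^1,\dots,Y_v^\mu$ of $k$ new vertices each. Add all arcs from $v$ to $Y_v^1$, and all arcs from $Y_v^j$ to $Y_v^{j+1}$ for $j<\mu$. The resulting digraph $D_0$ is acyclic and has maximum in-degree at most $k$.

Add a regular tournament $T$ of order $2k+1$, which is $k$-arc-strong. Split its vertices into sets $T^+$ and $T^-$ of sizes $k+1$ and $k$. Add all arcs from each $Y_v^\mu$ to $T^-$. Finally, add arcs from $T^+$ to $V(D_0)$ so that sources have in-degree $k-1$, sinks have in-degree $k+1$, and all other vertices of $D_0$ have in-degree $k$. This defines $D$.

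(a) Let $D'$ be obtained by reversing a linkage. Since $T$ is $k$-arc-strong, it suffices to show that $d^+_{D'}(Q),d^-_{D'}(Q)\geq k$ for every non-empty $Q\subseteq V(D_0)$. Every vertex of $D_0$ has $k$ arc-disjoint paths to $T$ that avoid $A(W)$, which gives the first bound. Every vertex of $D_0$ has in-degree $k$ in $D'$, and some vertex has in-degree $0$ in $D_0[Q]$. Hence
\[
d^-_{D'}(Q)=k|Q|-|A(D_0[Q])|\geq k|Q|-k(|Q|-1)=k .
\]

(b) In the digraph $(V(D),F)$, each $u\in V(D_0)$ has excess at least $k-d_D^-(u)$. If $F$ contained an arc from $v$ to $Y_v^1$, it would therefore contain a path through all of $Y_v^1,\dots,Y_v^\mu$, which has too many vertices. So no arc of $F$ leaves $V(W)$. It follows that in $(V(W),F\cap A(W))$ the excess is at least $1$ at sources, at least $-1$ at sinks, and at least $0$ elsewhere. These bounds sum to zero, so all of them are attained. Flow decomposition now gives a linkage.
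\end{proof}

\subsection{Tubes}\label{sec:tubes}

For $L\geq2$, an \emph{$(h,L)$-tube} is an oriented graph with layers $V_1,\dots,V_L$ of $kh$ vertices each. For each $j<L$, the arcs from $V_j$ to $V_{j+1}$ form a $k$-regular bipartite graph, and there are no other arcs. A \emph{traversal} is a directed path from $V_1$ to $V_L$. The arcs of a tube decompose into $k^2h$ traversals, with $k$ of them starting at each vertex of $V_1$ and $k$ ending at each vertex of $V_L$. The next lemma rests on the usual first-moment proof that small subgraphs of random regular graphs are sparse.

\begin{lemma}\label{lem:tube}
For all $k\geq2$ and $0<\eta<\frac12$, there are an integer $L_0$ and a real $\rho>0$ with the following property. For every $h\geq1$ and every positive multiple $L$ of $L_0$, there is an $(h,L)$-tube in which any $\ell\leq\rho k^2h$ arc-disjoint traversals cover at least $(1-2\eta)L\ell$ vertices.
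\end{lemma}
\begin{proof}
Let $L_0=\lceil1/\eta\rceil$. Choose $0<\beta\leq\frac14$ with $e^3kL_0\beta^\eta\leq\frac13$, and put $\rho=\beta/(k^2L_0)$. It suffices to treat $L=L_0$. Longer tubes are then obtained by placing copies in series, joined by arbitrary $k$-regular bipartite graphs.

Split each layer into $k$ blocks of size $h$. Join any two blocks in consecutive layers by a uniformly random perfect matching, independently. Any $t\leq h/2$ prescribed pairs are all linked by arcs with probability at most $(2/h)^t$. Let $1\leq j\leq\beta h$ and $t=\lceil(1+\eta)j\rceil$, so that $t\leq2j\leq h/2$. The probability that some $j$ vertices span at least $t$ arcs is at most
\[
\binom{khL_0}{j}\binom{\binom j2}{t}\Big(\frac2h\Big)^t
\leq\Big(\frac{ekhL_0}{j}\Big)^j\Big(\frac{ej}{h}\Big)^{(1+\eta)j}
\leq\big(e^3kL_0\beta^\eta\big)^j\leq3^{-j}.
\]
These bounds sum to less than $1$. So there is a tube in which every set of $j\leq\beta h$ vertices spans at most $(1+\eta)j$ arcs. In this tube, $\ell\leq\rho k^2h$ arc-disjoint traversals have $(L_0-1)\ell$ arcs and cover at most $L_0\ell\leq\beta h$ vertices. They therefore cover at least $(L_0-1)\ell/(1+\eta)\geq(1-2\eta)L_0\ell$ vertices.
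\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{sec:LC}

An instance of \textsc{Label Cover} consists of a $d$-regular bipartite multigraph whose left and right sides are copies of one set $U$, an alphabet $\Sigma$, and a relation $R_e\subseteq\Sigma\times\Sigma$ for each edge $e$. Maps $f,g\colon U\to\Sigma$ \emph{satisfy} an edge $e$ with left end $x$ and right end $y$ if $(f(x),g(y))\in R_e$. The \emph{value} of the instance is the largest fraction of edges satisfied by one pair of maps.

\begin{theorem}[\cite{ALMSS,Raz}; see~\cite{Feige} for regularity]\label{thm:LC}
For every $\gamma>0$ there are $d$, $\Sigma$ and a polynomial-time algorithm that turns a $3$-CNF formula into an instance of \textsc{Label Cover} with degree $d$ and alphabet $\Sigma$. The value is $1$ if the formula is satisfiable, and at most $\gamma$ otherwise.
\end{theorem}

In the usual statement, the two sides have different constant degrees. To obtain the form above, replace each vertex by as many copies as its degree, and each edge by all edges between the copies of its ends. This preserves the value. By taking disjoint copies of the instance, we can also make $|U|$ exceed any given constant.

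Encoding \textsc{Label Cover} by a flow with fixed charges is an idea from network design; see Even, Kortsarz and Slany~\cite{EKS} and Chakrabarty et al.~\cite{CKLN}. To reach the factor $k$, we chain many instances together and change one coordinate at a time, as in the multilayered construction of Dinur et al.~\cite{DGKR}. Our paths may choose their route freely inside each tube. To compensate, each instance gets a soundness that is tiny compared with the parameters of all later ones.

\paragraph{Constants}
Fix $k\geq2$ and $\epsilon>0$. Choose $0<\eta<\frac12$ and an integer $r\geq2$ such that
\begin{equation}\label{eq:gap}
k\cdot\frac{(1-2\eta)(r-1)}{(1+3\eta)(r+1)}>k-\epsilon .
\end{equation}
Take $L_0$ and $\rho$ from Lemma~\ref{lem:tube}. For $i=r,r-1,\dots,1$ in turn, put
\[
K_i=\prod_{j=i+1}^{r}d_j|\Sigma_j|,\qquad B_i=\frac{rK_i^3}{\rho},\qquad \tau_i=\frac{2rB_i}{\rho},\qquad\gamma_i=\frac1{2r\tau_iB_i^2},
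\]
and let $d_i$ and $\Sigma_i$ be given by Theorem~\ref{thm:LC} for $\gamma_i$. Let $\Sigma=\Sigma_1\times\dots\times\Sigma_r$, $h=d_1\cdots d_r$ and $N=k^2h$. Fix a multiple $L$ of $L_0$ with $L\geq6k(|\Sigma|+1)/\eta$, and fix an $(h,L)$-tube as in Lemma~\ref{lem:tube}. All these objects depend only on $k$ and $\epsilon$.

\paragraph{The network}
Given a formula $\varphi$, let $\Psi_i$ be the instance produced for $\gamma_i$, whose sides are copies of $U_i$. Put $U=U_1\times\dots\times U_r$ and $\Phi=N|U|$. Decompose the graph of $\Psi_i$ into $d_i$ perfect matchings, and list each of them $N/d_i$ times to obtain $M_{i,1},\dots,M_{i,N}$. For $\bx\in U$ and $c\in[N]$, let $e(i,\bx,c)$ be the edge of $M_{i,c}$ with left end $x_i$. Let $\sigma_{i,c}(\bx)$ arise from $\bx$ by replacing $x_i$ with the right end of this edge. Each $\sigma_{i,c}$ is a permutation of $U$.

A \emph{site of level $i$} is a pair $(i,\bx)$ with $0\leq i\leq r$ and $\bx\in U$. At each site, and for each \emph{label} $\ba\in\Sigma$, we place a copy $H(i,\bx,\ba)$ of the tube. Each copy has $N$ numbered entrances and $N$ numbered exits. An \emph{entrance} is a new directed path, whose vertices are indexed by $\Sigma$, followed by one arc to the first layer of the tube. Every vertex of the first layer receives $k$ of these arcs. An \emph{exit} is a vertex of the last layer, and each such vertex is the $c$-th exit for $k$ values of $c$. Entrances are not regarded as part of the tubes. We complete the network $W$ as follows, for all $\bx\in U$ and $c\in[N]$.
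\begin{itemize}
\item Add a source with an arc to the first vertex of the $c$-th entrance of $H(0,\bx,\ba)$, for every $\ba\in\Sigma$.
\item Let $i\in[r]$, and let $\ba,\bb\in\Sigma$ agree outside coordinate $i$ and satisfy $(a_i,b_i)\in R_{e(i,\bx,c)}$. Add an arc from the $c$-th exit of $H(i-1,\bx,\ba)$ to the vertex indexed by $\ba$ in the $c$-th entrance of $H(i,\sigma_{i,c}(\bx),\bb)$. We call it a \emph{link of type $(i,\bx,c)$} between these two tubes.
\item Add a new directed path indexed by $\Sigma$, whose last vertex is a sink. For every $\ba\in\Sigma$, add an arc from the $c$-th exit of $H(r,\bx,\ba)$ to its vertex indexed by $\ba$.
\end{itemize}
Vertices in tubes have in-degree $k$, and all others have in-degree at most $2\leq k$. So $W$ is a $k$-network of polynomial size with $\Phi$ sources. No arc has its ends in two different tubes. Every path from a source to a sink traverses one tube of each level, and has at most $(r+2)(|\Sigma|+1)$ arcs outside the tubes.

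\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then one tube can be chosen at each site so that some linkage uses all arcs of the chosen tubes and no arc of any other tube.
\end{lemma}
\begin{proof}
Let $f_i,g_i$ satisfy all edges of $\Psi_i$. At the site $(i,\bx)$, choose the label
\[
\big(g_1(x_1),\dots,g_i(x_i),f_{i+1}(x_{i+1}),\dots,f_r(x_r)\big).
\]
For all $i\in[r]$, $\bx$ and $c$, a link of type $(i,\bx,c)$ joins the tubes chosen at $(i-1,\bx)$ and $(i,\sigma_{i,c}(\bx))$. Since the maps $\sigma_{i,c}$ are permutations, these links, together with the connections to the sources and sinks, use each entrance and each numbered exit of a chosen tube exactly once. Decomposing the chosen tubes into traversals gives the linkage.
\end{proof}

\begin{lemma}\label{lem:no}
If $\varphi$ is unsatisfiable, then every linkage covers at least $(1-2\eta)(r-1)L\Phi$ vertices.
\end{lemma}
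\begin{proof}
Fix a linkage. The \emph{load} of a tube is the number of paths that traverse it. A tube is \emph{heavy} if its load exceeds $\rho N$. The loads at each level sum to $\Phi$, so each level has at most $|U|/\rho$ heavy tubes. A tube is \emph{marked} if it is heavy or some heavy tube is reachable from it in $W$.

\begin{claim}\label{cl:marked}
For $i\in[r]$, each site of level $i$ has at most $B_i$ marked tubes.
\end{claim}
\begin{proofclaim}
For $j\geq i$, the tubes at a site of level $i$ can together reach at most $d_{i+1}\cdots d_j\leq K_i$ sites of level $j$. Each site of level $r$ leads to only $N$ sinks. Hence at most $K_iN$ paths pass through a site of level $i$, and the site has at most $K_i/\rho$ heavy tubes. As $K_j\leq K_i$, this bound also holds at all later levels. So at most $rK_i^2/\rho$ heavy tubes lie at, or are reachable from, a given site of level $i$. The first $i$ coordinates of the label do not change after level $i$. Each of these heavy tubes therefore marks at most $\prod_{j>i}|\Sigma_j|\leq K_i$ tubes at the site.
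\end{proofclaim}

\begin{claim}\label{cl:step}
For $i\in[r]$, at most $\Phi/r$ paths traverse both a heavy tube of level $i-1$ and a marked tube of level $i$.
\end{claim}
\begin{proofclaim}
Call $(\bx,c)\in U\times[N]$ \emph{active} if some link of type $(i,\bx,c)$ goes from a heavy tube to a marked tube. All links of this type lead to $c$-th entrances at one site, and an entrance carries at most one path. By Claim~\ref{cl:marked}, each active pair thus accounts for at most $B_i$ of the paths to be counted.

Call $\bx$ \emph{rich} if the site $(i-1,\bx)$ has more than $\tau_i$ heavy tubes. At most $\Phi/(\rho\tau_i)$ pairs $(\bx,c)$ have $\bx$ rich.

To count the other active pairs, fix all coordinates of $\bx$ except the $i$-th. For $u\in U_i$, let $\bx^u$ be the resulting vector with $i$-th coordinate $u$. Let $f(u)$ be the $i$-th coordinate of the label of a uniformly random heavy tube at $(i-1,\bx^u)$. Define $g(u)$ in the same way from a uniformly random marked tube at $(i,\bx^u)$. The choices are independent, and we use an arbitrary symbol when there is no such tube. If $(\bx^u,c)$ is active and $\bx^u$ is not rich, then $f,g$ satisfy $e(i,\bx^u,c)$ with probability at least $1/(\tau_iB_i)$. The pairs $(u,c)$ list all edges of $\Psi_i$ equally often, and $\Psi_i$ has value at most $\gamma_i$. So these active pairs form a fraction of at most $\gamma_i\tau_iB_i$ of all pairs $(u,c)$.

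Summing over the fixed coordinates, the number of paths to be counted is at most
\[
B_i\Big(\frac{\Phi}{\rho\tau_i}+\gamma_i\tau_iB_i\Phi\Big)=\frac\Phi{2r}+\frac\Phi{2r}.\qedhere
\]
\end{proofclaim}

On each path, every heavy tube except the last one is immediately followed by a marked tube. By Claim~\ref{cl:step}, the heavy tubes thus have total load at most $\Phi+r\cdot\Phi/r=2\Phi$. The other tubes have total load at least $(r-1)\Phi$. They are vertex-disjoint, and Lemma~\ref{lem:tube} applies to each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\nu=khL$ be the order of a tube. Choose $p_0$ such that $\lfloor p/\nu\rfloor\geq p/((1+\eta)\nu)$ for all $p\geq p_0$, and fix such a $p$. Given $\varphi$, construct $W$, and let $D$ be given by Lemma~\ref{lem:link} for $\mu=(r+1)L\Phi$. By making $|U|$ large, we may assume that $23k^2p^2+1\leq\eta\mu/(kp)$.

Suppose that $\varphi$ is satisfiable, and take the linkage of Lemma~\ref{lem:yes}. The chosen tubes have $(r+1)|U|\nu=\mu/k$ vertices in total. By inverting $\lfloor p/\nu\rfloor$ of them at a time, we reverse exactly their arcs with at most $(1+\eta)\mu/(kp)+1$ inversions. The linkage has at most
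\[
(r+2)(|\Sigma|+1)\Phi\leq\frac{2(|\Sigma|+1)\mu}{L}\leq\frac{\eta\mu}{3k}
\]
further arcs. Apply Lemma~\ref{lem:pack} to $W$ and these arcs. As $\lfloor p/2\rfloor\geq p/3$, at most $\eta\mu/(kp)+23k^2p^2$ inversions reverse them, and they reverse nothing else because $W$ is induced in $D$. By Lemma~\ref{lem:link}(a),
\[
\inv kp(D)\leq(1+3\eta)\frac{\mu}{kp}.
\]

Suppose that $\varphi$ is unsatisfiable, and that $t$ inversions of size at most $p$ make $D$ $k$-arc-strong. At most $pt$ vertices are incident with reversed arcs. By Lemma~\ref{lem:link}(b), either $pt\geq\mu$ or the reversed arcs contain a linkage. By Lemma~\ref{lem:no}, in both cases
\[
t\geq(1-2\eta)\,\frac{r-1}{r+1}\cdot\frac\mu p .
\]
By~\eqref{eq:gap}, the ratio of the two bounds exceeds $k-\epsilon$. So a $(k-\epsilon)$-approximation decides whether $\varphi$ is satisfiable.
\end{proof}

If $D$ is not $2k$-edge-connected, then $\varphi$ can be rejected at once. The theorem therefore also holds when the input is required to be $2k$-edge-connected.

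\subsection{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

Let $\mathrm{vc}(\Gamma)$ be the vertex cover number of a graph $\Gamma$. There is $\beta>0$ such that, given a cubic graph $\Gamma$ and an integer $t$, it is NP-hard to distinguish $\mathrm{vc}(\Gamma)\leq t$ from $\mathrm{vc}(\Gamma)\geq(1+\beta)t$; see~\cite{CC}.

\begin{lemma}\label{lem:vc}
Fix $k\geq1$ and $p\geq4$. Given a cubic graph $\Gamma$ with $m$ edges, one can construct in polynomial time an oriented graph $D$ such that
\[
\frac{m+\mathrm{vc}(\Gamma)}{p}\leq\inv kp(D)\leq\frac{m+\mathrm{vc}(\Gamma)}{p-3}+1 .
\]
\end{lemma}
\begin{proof}
Take a regular tournament $T$ of order $2km+1$. Add the vertices of $\Gamma$ as an independent set, and give each of them $k$ in-neighbours and $k$ out-neighbours in $T$. The result $D_0$ is $k$-arc-strong. For each edge $e=uv$ of $\Gamma$, add a vertex $w_e$ with arcs to $u$, to $v$ and to a set $T_e$ of $k$ vertices of $T$, and with arcs from $k-1$ other vertices of $T$. The sets $T_e$ are chosen pairwise disjoint.

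Every solution reverses an arc leaving each $w_e$. So the inverted sets cover all vertices $w_e$, together with a set that meets $e\cup T_e$ for every $e$. Such a set has at least $\mathrm{vc}(\Gamma)$ elements, which proves the lower bound.

Conversely, assign each edge to one of its ends in a minimum vertex cover. Group each vertex of the cover with the vertices $w_e$ of its assigned edges. The groups are disjoint and have size at most $4$. Pack them greedily into disjoint sets of size at most $p$, so that all sets but one have size at least $p-3$. Inverting these sets leaves $D_0$ unchanged. Afterwards each $w_e$ has at least $k$ in-neighbours and $k$ out-neighbours in $D_0$, so the resulting digraph is $k$-arc-strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Since $\mathrm{vc}(\Gamma)\geq m/3$, we may assume that $t\geq m/3$. Then $m+(1+\beta)t\geq(1+\beta/4)(m+t)$. Choose $p_1$ with $(1+\beta/4)(1-3/p_1)>1+\beta/8$. For fixed $p\geq p_1$ and sufficiently large $m$, Lemma~\ref{lem:vc} shows that a $(1+\beta/8)$-approximation of $\inv kp$ distinguishes the two cases. The finitely many smaller values of $p$ are covered by Theorem~\ref{thm:HPapx}(b). We take for $\epsilon$ the minimum of $\beta/8$ and the numbers $\epsilon_p$ with $3\leq p<p_1$.
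\end{proof}

\section{Approximation algorithm}\label{sec:apx}

We prove the following more precise form of Theorem~\ref{thm:apx}, in which $k$ and $p$ are part of the input.

\begin{theorem}\label{thm:apxprecise}
Given $k\geq1$, $p\geq2$ and a $2k$-edge-connected digraph $D$, one can find in polynomial time a family of at most
\[
\frac{\min\{\binom p2,\,k(p-1)\}}{\lfloor p/2\rfloor}\cdot\inv kp(D)+23k^2p^2
\]
inversions of size at most $p$ that makes $D$ $k$-arc-strong.
\end{theorem}

The corresponding bound in~\cite{HP} has $(2k-1)(p-1)$ in place of $k(p-1)$, so our ratio is smaller exactly when $k\geq2$ and $p>2k$. The algorithm follows~\cite{HP}: it finds an optimal set of arc reversals and groups them. The gain comes from the next lemma.

Hoppenot and Szigeti~\cite{HS} noted that, in a $2k$-edge-connected digraph of order $n$, some set of at most $k(n-1)$ reversals suffices. In~\cite{HP}, an argument of this kind is applied inside $2k$-edge-connected subgraphs, and the arcs between these subgraphs cause the factor $2k-1$. Linear programming duality avoids this loss.

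\begin{lemma}\label{lem:sparse}
Let $F$ be an inclusionwise minimal set of simple arcs whose reversal makes a digraph $D$ $k$-arc-strong. Then every non-empty set $Z\subseteq V(D)$ spans at most $k(|Z|-1)$ arcs of $F$.
\end{lemma}
\begin{proof}
Let $D'$ be the resulting digraph, and let $B\subseteq A(D')$ consist of the reversed arcs spanned by $Z$. We may assume that $B\neq\emptyset$. By the minimality of $F$, the only integer point of $P_k(D',B)$ is $0$. By Theorem~\ref{thm:EG}, $P_k(D',B)=\{0\}$.

Let $\mathcal T$ be the family of sets $Q$ with $d^+_{D'}(Q)=k$. For $Q\in\mathcal T$, define $a_Q\in\mathbb R^B$ by $a_Q(uv)=\mathbf 1_Q(u)-\mathbf 1_Q(v)$. The constraint of $P_k(D',B)$ for $Q$ reads $a_Q\cdot z\leq0$, and all other cut constraints are strict at $0$. So no non-zero $z\geq0$ satisfies $a_Q\cdot z\leq0$ for all $Q\in\mathcal T$, since a small multiple of it would lie in $P_k(D',B)$. By Farkas' lemma, there are $\lambda_Q\geq0$ such that all coordinates of $\sum_{Q\in\mathcal T}\lambda_Qa_Q$ are positive.

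Every $a_Q$ lies in the image of the linear map $\mathbb R^Z\to\mathbb R^B$ given by $\pi\mapsto(\pi(u)-\pi(v))_{uv\in B}$. This map vanishes on constant vectors, so its rank is at most $|Z|-1$. By Carath\'eodory's theorem for cones, we may assume that $\lambda_Q>0$ for at most $|Z|-1$ sets $Q$. Each arc $uv\in B$ has $a_Q(uv)=1$ for one of them, which means that it leaves $Q$. Only $k$ arcs of $D'$ leave each of these sets, so $|B|\leq k(|Z|-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apxprecise}]
Let $\alpha=\min\{\binom p2,k(p-1)\}$, and let $\mathcal Z$ be an optimal family of inversions. Among the simple arcs reversed by $\mathcal Z$, choose an inclusionwise minimal subset whose reversal makes $D$ $k$-arc-strong. Each of its arcs is spanned by a member of $\mathcal Z$. By Lemma~\ref{lem:sparse}, each member spans at most $\alpha$ of them. Hence the minimum set $F$ computed by Theorem~\ref{thm:frank} satisfies $|F|\leq\alpha\cdot\inv kp(D)$.

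Reverse $F$ and compute a minimally $k$-arc-strong spanning subdigraph $H'$ of the result. Let $H$ be the corresponding subdigraph of $D$. By Theorem~\ref{thm:dalmazzo}, Lemma~\ref{lem:pack} applies to $H$ and $F\cap A(H)$. It returns a family of the required size. Inverting this family in $D$ produces a digraph that contains $H'$ and is therefore $k$-arc-strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
We may assume that $D$ is $2k$-edge-connected. Try all families of at most $23k^2p^2/\epsilon$ sets of size at most $p$, which takes polynomial time for fixed $k$, $p$ and $\epsilon$. If one of them works, we obtain an optimal solution. Otherwise, the additive term in Theorem~\ref{thm:apxprecise} is at most $\epsilon\cdot\inv kp(D)$. The result follows from $k(p-1)\leq2k\lfloor p/2\rfloor$.
\end{proof}

\section{Conclusion}

Feasibility is now characterised for all $n\geq p+2$, and the best approximation ratio for large $p$ is known up to a factor of two. We have not been able to close this gap.

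\begin{question}
For fixed $k$, what is the infimum of the numbers $\alpha$ such that $\inv kp$ has a polynomial-time $\alpha$-approximation for every fixed $p$? In particular, is it smaller than $2$ when $k=1$?
\end{question}

The value of $p_0$ in Theorem~\ref{thm:hard} is very large. The theorem says nothing about the opposite regime, in which $k$ is large compared with $p$ and the best known ratio is about $p$.

\begin{question}
Is it NP-hard to approximate $\inv kp$ within a factor of $\Omega(\min\{k,p\})$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ai} J.~Ai. Triangular cutoff threshold for the inversion walk on tournaments and the state space of restricted inversions. Preprint arXiv:2603.01368, 2026.

\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{Journal of the ACM}, 45(3):501--555, 1998.

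\bibitem{BJG} J.~Bang-Jensen and G.~Gutin. \emph{Digraphs: Theory, Algorithms and Applications}. Springer, 2nd edition, 2009.

\bibitem{BJ+} J.~Bang-Jensen, F.~Havet, F.~H\"orsch, C.~Rambaud, A.~Reinald, and C.~Silva. Making an oriented graph acyclic using inversions of bounded or prescribed size. In \emph{WG 2026}, LIPIcs 376, article 7. Full version arXiv:2511.22562.

\bibitem{BBBP} H.~Belkhechine, M.~Bouaziz, I.~Boudabbous, and M.~Pouzet. Inversion dans les tournois. \emph{Comptes Rendus Math\'ematique}, 348:703--707, 2010.

\bibitem{CKLN} D.~Chakrabarty, R.~Krishnaswamy, S.~Li, and S.~Narayanan. Capacitated network design on undirected graphs. In \emph{APPROX 2013}.

\bibitem{CC} M.~Chleb\'ik and J.~Chleb\'ikov\'a. Complexity of approximating bounded variants of optimization problems. \emph{Theoretical Computer Science}, 354(3):320--338, 2006.

\bibitem{Dalmazzo} M.~Dalmazzo. Nombre d'arcs dans les graphes $k$-arc-fortement connexes minimaux. \emph{C. R. Acad. Sci. Paris A}, 285(5):341--344, 1977.

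\bibitem{DGKR} I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. \emph{SIAM Journal on Computing}, 34(5):1129--1146, 2005.

\bibitem{DHHR} J.~Duron, F.~Havet, F.~H\"orsch, and C.~Rambaud. On the minimum number of inversions to make a digraph $k$-(arc-)strong. \emph{Journal of Graph Theory}, 111(2):31--62, 2026.

\bibitem{EG} J.~Edmonds and R.~Giles. A min-max relation for submodular functions on graphs. \emph{Annals of Discrete Mathematics}, 1:185--204, 1977.

\bibitem{EKS} G.~Even, G.~Kortsarz, and W.~Slany. On network design problems: fixed cost flows and the covering Steiner problem. \emph{ACM Transactions on Algorithms}, 1(1):74--101, 2005.

\bibitem{Feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45(4):634--652, 1998.

\bibitem{Frank} A.~Frank. An algorithm for submodular functions on graphs. \emph{North-Holland Mathematics Studies}, 66:97--120, 1982.

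\bibitem{Hakimi} S.~L. Hakimi. On the degrees of the vertices of a directed graph. \emph{Journal of the Franklin Institute}, 279(4):290--308, 1965.

\bibitem{HS} P.~Hoppenot and Z.~Szigeti. On reversing arcs to improve arc-connectivity. Preprint arXiv:2305.01444, 2023.

\bibitem{HP} F.~H\"orsch and L.~Picasarri-Arrieta. Increasing arc-connectivity by bounded- and fixed-size inversions. In \emph{MFCS 2026}, LIPIcs 386, article 52. Statement numbers refer to the full version on arXiv.

\bibitem{Jackson} B.~Jackson. Some remarks on arc-connectivity, vertex splitting, and orientation in graphs and digraphs. \emph{Journal of Graph Theory}, 12(3):429--436, 1988.

\bibitem{NW} C.~St.~J.~A. Nash-Williams. On orientations, connectivity and odd-vertex-pairings in finite graphs. \emph{Canadian Journal of Mathematics}, 12:555--567, 1960.

\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM Journal on Computing}, 27(3):763--803, 1998.

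\bibitem{Wilson} R.~M. Wilson. A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets. \emph{European Journal of Combinatorics}, 11(6):609--615, 1990.

\end{thebibliography}

\end{document}
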